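# Dissipative scattering matrices: exact invertibility, singular energies, and absorption without eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faupin and Nicoleau proved that the scattering matrix $S(\lambda)$ of a dissipative system is invertible if and only if $\lambda$ is not a spectral singularity. We replace this equivalence by an identity of singular values, under weaker hypotheses. For the optical model in $\mathbb R^3$ we determine exactly which sets of energies can be singular. We also give a necessary and sufficient condition for the totally absorbed states to be spanned by generalized eigenvectors. This property can fail for smooth potentials of size $e^{-|x|^\beta}$, for every $\beta<1/2$, and the exponent $1/2$ is sharp. In the abstract setting it can fail even when the scattering operator is invertible. This answers a question of Faupin and Nicoleau in the negative.

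## 1. Setting and results

Let $H=H_V-iC^*C$ on a separable Hilbert space $\mathcal H$, with $H_V$ self-adjoint and $C$ bounded. Let $H_0$ be self-adjoint and purely absolutely continuous. Put $R(z)=(H-z)^{-1}$ and
$$\Omega_-=\operatorname*{s-lim}_{t\to\infty}e^{-itH}e^{itH_0},\qquad \Omega_+=\operatorname*{s-lim}_{t\to\infty}e^{itH^*}e^{-itH_0},\qquad S=\Omega_+^*\Omega_-.$$
In the spectral representation of $H_0$, with nonzero fibres over $\Lambda$, we have $S=\int_\Lambda^\oplus S(\lambda)\,d\lambda$. We use three subspaces:

- $\mathcal H_b$ is the closed span of the eigenvectors of $H$ with real eigenvalues.
- $\mathcal H_p$ is the closed span of the generalized eigenvectors with non-real eigenvalues.
- $\mathcal H_d=\{u:e^{-itH}u\to0\text{ as }t\to\infty\}$ is the space of totally absorbed states. It contains $\mathcal H_p$.

Following [FN], an interior point $\lambda$ of $\Lambda$ is *regular* if $CR(\lambda'-i\varepsilon)C^*$ converges in norm as $\varepsilon\downarrow0$, uniformly for $\lambda'$ near $\lambda$. Otherwise it is a *spectral singularity*. A point of $\partial\Lambda$, or $+\infty$, is regular if the nearby interior points $\lambda'$ are regular and $CR(\lambda'-i0)C^*$ is bounded there.

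We write **(FN)** for the setting and Hypotheses 2.1–2.5 of [FN]. These are spectral assumptions on $H_0$ and $H_V=H_0+G^*KG$, together with compactness, boundedness and Hölder conditions involving $G$ and $C$. As in the application to $-\Delta$ in [FN], the Hölder conditions are imposed on compact subsets of the interior $\mathring\Lambda$.

The **optical class** $\mathcal O$ consists of the operators $H=-\Delta+V-iW$ on $L^2(\mathbb R^3)$ with $V$ real, $W\ge0$, $W>0$ on a nonempty open set, and $|V|+W\lesssim\langle x\rangle^{-\rho}$ for some $\rho>2$. Here $H_0=-\Delta$ and $C=W^{1/2}$.

### Previous results

Under (FN), Faupin and Nicoleau [FN, Theorems 2.9, 2.10, Proposition 4.2] proved the following.

- $S(\lambda)$ is invertible if and only if $\lambda$ is regular.
- The spectral singularities form a closed null set.
- If $\partial\Lambda$ is finite and regular, and $+\infty$ is regular, then $S$ is invertible if and only if there are no spectral singularities. In that case $\operatorname{Ran}\Omega_-=(\mathcal H_b\oplus\mathcal H_d(H^*))^\perp$.

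They asked whether $\mathcal H_d$ can be replaced by $\mathcal H_p$ under their assumptions.

The equality $\mathcal H_d=\mathcal H_p$ was proved by Faupin–Fröhlich [FFro] and Faupin–Frantz [FFra] for operators with finitely many eigenvalues and finitely many spectral singularities, all of finite order. Alexander, Faupin and Richard [AFR] extended the stationary formula for $S(\lambda)$ to $\mathcal O$. They obtained $\mathcal H_d=\mathcal H_p$ for sufficiently decaying potentials without spectral singularities; see Stepin [St] for the half-line. They remark that $\mathcal H_d$ may be larger in general, but I know of no earlier example in $\mathcal O$. Wang [Wa] showed that any given positive energy can be singular.

Pavlov [P1] showed that the decay $e^{-c|x|^{1/2}}$ is critical for finiteness of the discrete spectrum. His half-line examples combine a real potential with a complex boundary condition.

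### New results

Put $\Theta(z)=I+2iCR(z)C^*$. On $\mathbb C_+$ this is the contractive characteristic function, and $\Theta(\lambda)$ denotes its boundary value from above. We set $\|T^{-1}\|=\infty$ if $T$ is not invertible. Our first theorem needs only the following assumption.

**(W)** The operators $\Omega_\pm$ exist, and $\|\Omega_\pm e^{-itH_0}u\|\to\|u\|$ as $t\to\pm\infty$ for all $u$. For $u\perp\mathcal H_b$, both $e^{itH_0}e^{-itH}u$ and $e^{-itH_0}e^{itH^*}u$ converge as $t\to\infty$.

**Theorem A.** *Assume (W). For a.e. $\lambda\in\Lambda$, the operators $I-S(\lambda)^*S(\lambda)$ and $I-\Theta(\lambda)\Theta(\lambda)^*$ are unitarily equivalent on the orthogonal complements of their kernels, and*
$$\|S(\lambda)^{-1}\|=\|\Theta(\lambda)^{-1}\|,\qquad \|S^{-1}\|=\operatorname*{ess\,sup}_{\Lambda}\|\Theta(\lambda)^{-1}\|.$$
*Condition (W) holds under (FN) and in $\mathcal O$. In these cases $S(\lambda)$ and $\Theta(\lambda)$ have the same singular values in $[0,1)$, with multiplicity, for every $\lambda\in\mathring\Lambda$. Moreover*
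$$\|S(\lambda)^{-1}\|=\|I+2iCR(\lambda-i0)C^*\|,\tag{1}$$
*where the right side is read as $\infty$ at spectral singularities. If $\partial\Lambda$ is null, then $S$ is invertible if and only if all points of $\Lambda$, and $+\infty$ when $\Lambda$ is unbounded, are regular.*

Thus the regularity of thresholds assumed in [FN] is in fact necessary for invertibility.

For $H\in\mathcal O$, let $E(H)$ be the set of $\lambda>0$ at which $S(\lambda)$ is not invertible. A compact set $E\subset\mathbb R$ is a *Carleson set* if it is empty or $\log\operatorname{dist}(\cdot,E)$ is locally integrable.

**Theorem B.** *A set $E\subset(0,\infty)$ equals $E(H)$ for some $H\in\mathcal O$ if and only if it is a compact Carleson set.*

The next theorem says that $\mathcal H_d=\mathcal H_p$ exactly when (1) also holds in logarithmic mean.

**Theorem C.** *Let $H\in\mathcal O$, and let $J\subset(0,\infty)$ be a compact interval containing $E(H)$ in its interior. Then $\mathcal H_d=\mathcal H_p$, equivalently $\overline{\operatorname{Ran}\Omega_-}=\mathcal H_p(H^*)^\perp$, if and only if*
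$$\lim_{\varepsilon\downarrow0}\int_J\log\|I+2iCR(\lambda-i\varepsilon)C\|\,d\lambda=\int_J\log\|S(\lambda)^{-1}\|\,d\lambda.\tag{2}$$
*This holds in each of the following cases.*

1. *Each $\lambda\in E(H)$ has finite order: $\|CR(\lambda-i\varepsilon)C\|=O(\varepsilon^{-n})$ for some $n=n(\lambda)$. The numbers of eigenvalues and spectral singularities are unrestricted.*
2. *$|V|+W\lesssim e^{-c|x|^{1/2}}$ for some $c>0$.*

**Theorem D.**

1. *Let $E\subset(0,\infty)$ be a nonempty compact Carleson set. There is $H\in\mathcal O$, with radial $V\in\mathcal S(\mathbb R^3)$ and radial $W\in C_c^\infty(\mathbb R^3)$, such that*
$$E(H)=E,\qquad H\text{ has no eigenvalues},\qquad\dim\mathcal H_d=\infty.$$
*Zero is neither an eigenvalue nor a resonance of $-\Delta+V$, so all hypotheses of [FN, Theorem 2.12] hold.*
2. *If $E$ is a single point and $0<\beta<1/2$, one can also arrange $|\partial^\alpha V|\lesssim_\alpha e^{-|x|^\beta}$ for all $\alpha$.*
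3. *There is an abstract system satisfying (FN) in which $\Lambda=[0,\infty)$, all points of $[0,+\infty]$ are regular, and neither $H$ nor $H^*$ has eigenvalues, but $\mathcal H_d(H)$ and $\mathcal H_d(H^*)$ are infinite-dimensional.*

**Credit for methods.** The relation of characteristic functions to scattering and to spectral subspaces is classical [SF, P2]; see [BMN] for finite-rank scattering systems. Sections 2 and 3 use these ideas. Necessity in Theorem B and case 2 of Theorem C rest on Pavlov's arguments [P1], and are included to show that our examples are optimal. The idea of prescribing a Weyl function is also his. The main new step is to realize the prescribed data exactly with a smooth absorbing potential in $\mathbb R^3$, while controlling every angular momentum.

## 2. Proof of Theorem A

For $z,w\in\mathbb C_+$, the resolvent identity gives
$$I-\Theta(z)\Theta(w)^*=-2i(z-\bar w)\,CR(z)R(w)^*C^*.\tag{3}$$
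Also $H^*-z=(I+2iC^*CR(z))(H-z)$. Hence $\Theta(z)$ is invertible exactly when $\bar z\notin\sigma(H)$, and then
$$\Theta(z)^{-1}=\Theta(\bar z)^*.\tag{4}$$

Let $H^2\subset L^2(\mathbb R;\mathcal H)$ be the Hardy space of $\mathbb C_+$. Denote its projection by $P_+=I-P_-$ and its reproducing kernel by $k_w(z)=i/(2\pi(z-\bar w))$. Define
$$\Gamma u(z)=\pi^{-1/2}CR(z)u\quad(z\in\mathbb C_+),\qquad \Gamma_*u(z)=\pi^{-1/2}C(H^*-z)^{-1}u\quad(z\in\mathbb C_-).$$
Since $\frac d{dt}\|e^{-itH}u\|^2=-2\|Ce^{-itH}u\|^2$, Plancherel's theorem gives
$$\|\Gamma u\|^2=\|u\|^2-\lim_{t\to\infty}\|e^{-itH}u\|^2,\qquad \|\Gamma_*u\|^2=\|u\|^2-\lim_{t\to\infty}\|e^{itH^*}u\|^2.\tag{5}$$
We have $\Gamma^*(k_wv)=\pi^{-1/2}R(w)^*C^*v$, and therefore
$$\Gamma_*\Gamma^*(k_wv)(z)=k_w(z)\big(\Theta(\bar z)^*-\Theta(w)^*\big)v.$$
Combining this with (3) and $P_+\Theta^*k_wv=k_w\Theta(w)^*v$, we obtain
$$\Gamma\Gamma^*f=f-\Theta P_+\Theta^*f,\qquad\Gamma_*\Gamma^*f=P_-\Theta^*f\qquad(f\in H^2).\tag{6}$$

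Assume (W). The space $\mathcal H_b$ lies in $\ker C$ and reduces $H$. Since $e^{itH_0}\to0$ weakly, the ranges of $\Omega_\pm$ are orthogonal to $\mathcal H_b$. So is the range of $\Gamma^*$.

For $u\in\mathcal H$ put $\psi(t)=\Omega_-e^{-itH_0}u=e^{-itH}\Omega_-u$ and
$$Yu(\lambda)=i\pi^{-1/2}\int_{\mathbb R}e^{i\lambda t}C\psi(t)\,dt.$$
By (W), $\|\psi(t)\|$ tends to $\|u\|$ at $-\infty$ and to $\|Su\|$ at $+\infty$. Thus $\|Yu\|^2=2\int\|C\psi\|^2dt=\|u\|^2-\|Su\|^2$, that is,
$$Y^*Y=I-S^*S.$$
Next, $P_+Y=\Gamma\Omega_-$. For $f\in H^2$, (W), (5) and (6) give
$$\|Y^*f\|^2=\|\Omega_-^*\Gamma^*f\|^2=\|\Gamma^*f\|^2-\|\Gamma_*\Gamma^*f\|^2=\|f\|^2-\|\Theta^*f\|^2.$$
Because $Ye^{-isH_0}=e^{-is\lambda}Y$, the equality of the outer terms extends to the dense set $\bigcup_s e^{-is\lambda}H^2$. Hence
$$YY^*=I-\Theta\Theta^*.$$
The same intertwining relation shows that $Y$ is decomposable. The polar decomposition of $Y(\lambda)$ gives the asserted unitary equivalence.

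Applying this to the pair $(-H^*,-H_0)$ gives the same equivalence between $I-S(\lambda)S(\lambda)^*$ and $I-\Theta(\lambda)^*\Theta(\lambda)$. For any contraction $T$,
$$\|T^{-1}\|^{-2}=1-\max(\|I-T^*T\|,\|I-TT^*\|).$$
The norm identities follow.

**Verification of (W).** Under (FN), the limits exist by [FN, Propositions 3.3, 3.4]. Duhamel's formula and (5) give, for $t\ge0$,
$$\|e^{-itH}e^{itH_V}v-v\|^2\le\tfrac12\int_0^\infty\|Ce^{isH_V}v\|^2ds.$$
Take $v=e^{i\tau H_V}\Omega_-(H_V,H_0)u$, and let $t\to\infty$ and then $\tau\to\infty$. Since $C$ is $H_V$-smooth on the absolutely continuous subspace [FN, Proposition 3.2], we get $\|\Omega_-e^{i\tau H_0}u\|\to\|u\|$. The other sign is symmetric.

In $\mathcal O$, it is shown in [AFR, §2] that
$$\int_0^\infty\big\||V-iW|^{1/2}U(t)u\big\|^2dt\lesssim\|u\|^2\qquad\text{for }U(t)=e^{\pm itH_0},\ e^{-itH},\ e^{itH^*}.$$
Duhamel's formula then gives (W).

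**Pointwise statements.** In both settings, $S(\lambda)-I$ is compact and norm continuous on $\mathring\Lambda$, and $\Theta-I$ is compact and norm continuous up to $\mathring\Lambda$. See [FN, Theorem 2.6, Proposition 3.2], [AFR, §2] and §3.1 below. So the singular values agree at every $\lambda\in\mathring\Lambda$. By (4), $\Theta(\lambda)$ is invertible exactly at regular points, and (1) follows.

If $\partial\Lambda$ is null, then $S$ is invertible exactly when (1) is bounded on $\mathring\Lambda$. The last assertion follows by compactness of the closure of $\Lambda$ in $[0,+\infty]$. ∎

## 3. The optical class

### 3.1. A determinant, and necessity in Theorem B

Let $w=\langle x\rangle^{-\rho/2}$ and $p=(V+iW)/w^2$. For $\operatorname{Im}k\ge0$, let $T(k)$ be the operator with kernel
$$\frac{w(x)e^{ik|x-y|}w(y)}{4\pi|x-y|}.$$
In Hilbert–Schmidt norm, $T$ is analytic in $\mathbb C_+$, and bounded and Hölder continuous on $\overline{\mathbb C_+}$, by the Hardy–Littlewood–Sobolev inequality. It is standard that its operator norm tends to $0$ at infinity. Put
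$$d(k)={\det}_2(I+pT(k)),\qquad D(z)=d(\sqrt z)\quad(z\in\overline{\mathbb C_+}).$$
The zeros of $d$ in $\mathbb C_+$ correspond to the eigenvalues $k^2$ of $H^*$ outside $[0,\infty)$. There are no real eigenvalues: an eigenfunction would satisfy $Wu=0$, and so vanish by unique continuation.

For $k$ in the closed first quadrant, $I+\bar pT(k)$ is invertible. Indeed, if $f=-\bar pTf$, then
$$0\le\operatorname{Im}\langle f,Tf\rangle=-\int W|u|^2,\qquad u=w^{-1}Tf.$$
Since $u$ solves $(-\Delta+V-iW-k^2)u=0$, unique continuation gives $u=0$, and so $f=0$.

It follows that $wR(z)w=T(I+\bar pT)^{-1}$ is bounded and continuous for $z=k^2\in\overline{\mathbb C_+}$. With $g=W^{1/2}/w$ we have
$$(I+pT)(I+\bar pT)^{-1}=I+2ig^2wRw,\qquad\Theta=I+2ig\,wRw\,g.$$
The identity $(I+XY)^{-1}=I-X(I+YX)^{-1}Y$ now gives $\|\Theta(k^2)^{-1}\|\asymp\|(I+pT(k))^{-1}\|$. Consequently, for some integer $N\geq1$,
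$$|D(z)|^{-1/N}\lesssim\|\Theta(z)^{-1}\|\lesssim|D(z)|^{-1}\qquad(z\in\overline{\mathbb C_+}).\tag{7}$$
The upper bound is Carleman's inequality $\|{\det}_2(I+X)(I+X)^{-1}\|\le e^{(1+\|X\|_2^2)/2}$. For the lower bound, write $d=\prod_j(1+\xi_j)e^{-\xi_j}$ over the eigenvalues of $pT$. The sum $\sum|\xi_j|^2$ is uniformly bounded. So the factors with $|\xi_j|\le1/2$ have product bounded away from zero, and there are at most $N$ other factors. Each of those satisfies $|1+\xi_j|\ge\|(I+pT)^{-1}\|^{-1}$.

For $z\le0$ the kernel of $T$ is real, so $D(z)\ne0$ by complex conjugation. Also $|D|\asymp1$ near infinity. By (7) and Theorem A, $E=E(H)$ is the real zero set of $D$, and it is a compact subset of $(0,\infty)$.

If $E\neq\emptyset$, Hölder continuity gives $|D|\lesssim\operatorname{dist}(\cdot,E)^\alpha$ for some $\alpha>0$. Since $D\in H^\infty$ is nonzero, $\log|D|$ is locally integrable. Thus $E$ is a Carleson set.

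Write the canonical factorization as $D=BsD_e$, with $B$ a Blaschke product, $s$ singular inner and $D_e$ outer. Then $-\log|s|$ is the Poisson integral of a finite measure $\mu\ge0$ supported on $E$.

### 3.2. Proof of Theorem C

**Lemma 1.** *$\mathcal H_d=\mathcal H_p$ if and only if $\mu=0$.*

*Proof.* By (5), $\mathcal H_d=\ker(I-\Gamma^*\Gamma)$. By (6), $\Gamma$ maps this space unitarily onto
$$\mathcal K=\ker(I-\Gamma\Gamma^*)=H^2\ominus\overline{\Theta H^2}.$$
Call $f\in H^2$ *rational* if it is a finite sum of terms $v(z-\bar z_j)^{-n}$ with $z_j\in\mathbb C_+$. Generalized eigenvectors have rational images.

Conversely, suppose $u\in\mathcal H_d$ and $\Gamma u$ is rational. Then $Ce^{-itH}u$ is an exponential polynomial, so its translates span a finite-dimensional space. As $\Gamma$ is injective on $\mathcal H_d$, the orbit of $u$ also spans a finite-dimensional space. Thus $u\in\mathcal H_p$. So $\mathcal H_d=\mathcal H_p$ means that the rational elements of $\mathcal K$ are dense in $\mathcal K$.

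For scalar $\varphi\in H^\infty$, put $t_\varphi f=P_+(\bar\varphi f)$. These operators commute and preserve $\mathcal K$. By (7), $\Xi=D\Theta^{-1}$ is bounded and analytic. Hence $BsH^2=\overline{DH^2}\subset\overline{\Theta H^2}$, so $t_st_B\mathcal K=0$.

Suppose $\mu=0$, and let $B_n$ be the partial products of $B$. For $f\in\mathcal K$, the vector $t_{B/B_n}f\in\mathcal K$ is annihilated by $t_{B_n}$, so it is rational. These vectors converge to $f$.

Now suppose the rational elements are dense. On rational functions $t_s$ is triangular, with nonzero diagonal entries $\overline{s(z_j)}$, so it is injective there. Therefore $t_B\mathcal K=0$, which means $BH^2\subset\overline{\Theta H^2}$. Multiplying by $\Xi$ gives $\Xi H^2\subset sH^2$. So $\Xi/s$ is bounded, and $\|\Theta^{-1}\|\lesssim|BD_e|^{-1}$. By (7), $|BD_e|^N\lesssim|s|$. Uniqueness of the canonical factorization forces $s$ to be constant. ∎

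The formulation with $\operatorname{Ran}\Omega_-$ follows from $\ker\Omega_-^*=\mathcal H_d(H^*)$ and complex conjugation.

**Equivalence with (2).** On $J$ consider the nonnegative functions
$$F_\varepsilon=\log\|\Theta(\cdot+i\varepsilon)^{-1}\|,\qquad U_\varepsilon=\log\frac{\|D\|_\infty}{|D(\cdot+i\varepsilon)|}.$$
They converge a.e. to integrable functions $F_0$ and $U_0$. By (4) and Theorem A, (2) says that $\int_JF_\varepsilon\to\int_JF_0$. By the theorems of Scheffé and Vitali, this is equivalent to uniform integrability of $F_\varepsilon$ along every sequence $\varepsilon\to0$. By (7), it is therefore equivalent to $\int_JU_\varepsilon\to\int_JU_0$.

The Blaschke factor, with zeros $z_j$, contributes at most $2\pi\sum_j\min(\varepsilon,\operatorname{Im}z_j)\to0$ to $\int_JU_\varepsilon$. The other two factors are given by Poisson integrals. Hence
$$\int_JU_\varepsilon\to\int_JU_0+\mu(J),$$
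and (2) is equivalent to $\mu=0$.

**Case 1.** By (7), for each $\lambda\in E$,
$$\mu([\lambda-\varepsilon,\lambda+\varepsilon])\le-2\pi\varepsilon\log|s(\lambda+i\varepsilon)|=O_\lambda\big(\varepsilon\log(1/\varepsilon)\big).$$
So $E=\bigcup_{j\ge2}E_j$, where $E_j$ is the set of $\lambda\in E$ at which the left side is at most $j\varepsilon\log(1/\varepsilon)$ for all $\varepsilon<1/j$. Let a maximal $\varepsilon$-separated subset of $E_j$ have $n_\varepsilon$ points. By the Carleson condition,
$$n_\varepsilon\,\varepsilon\log\frac1\varepsilon\le\int_{\operatorname{dist}(x,E)<\varepsilon}\log\frac1{\operatorname{dist}(x,E)}\,dx\longrightarrow0.$$
The intervals of radius $\varepsilon$ about these points cover $E_j$. Hence each $E_j$ is $\mu$-null, and $\mu=0$.

**Case 2** (Pavlov's argument). Use the weight $w=e^{-c|x|^{1/2}/2}$ in §3.1. The kernel of $T$ gives $\|T^{(n)}(k)\|_2\le M^{n+1}n!^2$ on $\overline{\mathbb C_+}$. Gevrey bounds are preserved by composition with ${\det}_2$, which is entire and bounded on bounded sets. So $d$ satisfies bounds of the same form.

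At a real zero $k_0$ of infinite order, Taylor's formula would give $|d(k)|\lesssim e^{-c'/|k-k_0|}$. This contradicts the local integrability of $\log|d|$. All real zeros thus have finite order, and (7) reduces the claim to case 1. ∎

## 4. Proof of Theorem D(1), D(2) and sufficiency in Theorem B

The empty set is realized by small potentials, so let $E\ne\emptyset$. Put $Z=\{\sqrt\lambda:\lambda\in E\}$ and fix $k_0\in Z$.

We first construct an analytic function $G$ that vanishes exactly on $Z$ and has a singular inner factor. We then construct a potential whose determinant is $G$ times a zero-free function. The potential has an absorbing core of small radius $\varepsilon$ and a real tail.

### 4.1. Two function algebras

Let $\omega(t)=\log(1+|t|)$ for D(1), and $\omega(t)=|t|^\beta$ for D(2). Let $\mathcal B$ be the Fréchet algebra of transforms $\hat g(k)=\int g(t)e^{ikt}dt$, where $g\in C^\infty(\mathbb R)$ and $e^{n\omega}g^{(j)}\in L^1$ for all $n,j$. Let $\mathcal A\subset\mathcal B$ correspond to $\operatorname{supp}g\subset[0,\infty)$.

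Elements of $\mathcal A$ are analytic in $\mathbb C_+$, and smooth and rapidly decreasing on $\overline{\mathbb C_+}$. The involution $f^\#(k)=\overline{f(-\bar k)}$ preserves $\mathcal A$. We use two facts.

**(F1)** Let $f\in\mathcal A$ (respectively $\mathcal B$). Let $\Phi$ be holomorphic near the closure of $f(\overline{\mathbb C_+})$ (respectively $f(\mathbb R)$), with $\Phi(0)=0$. Then $\Phi(f)$ lies in the same algebra and depends continuously on $f$.

To see this, write $\Phi(f)=f\Psi(f)$. Apply the Wiener–Lévy theorem to $\Psi(f)$ in the unitized Beurling algebras with weights $e^{n\omega}$, and put all $t$-derivatives on the first convolution factor.

**(F2)** If $a$ is analytic and $|a|\le M(1+|k|)^n$ for $\operatorname{Im}k>-1$, then $a$ multiplies $\mathcal A$ continuously, with bounds proportional to $M$.

Indeed, $a/(k+2i)^{n+2}$ is the transform of a function on $[0,\infty)$ of size $O(Me^{-t/2})$.

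### 4.2. The function $G$

**Lemma 2.** *There is a function $L$, analytic in $\mathbb C_+$, smooth on $\overline{\mathbb C_+}\setminus Z$ and rapidly decreasing at infinity, such that*
$$\operatorname{Re}L(k)\ge\frac{\operatorname{Im}k}{|k-k_0|^2}-M.\tag{8}$$
*For every $\delta>0$, the function $G=e^{-\delta L}$ belongs to $1+\mathcal A$, and its zero set in $\overline{\mathbb C_+}$ is $Z$.*

*Proof.* Put $\theta(\zeta)=\exp(1-\sqrt{1+\zeta})$. On $\operatorname{Re}\zeta\ge-1/2$, $\theta$ decreases rapidly and $(\theta(\zeta)-1)/\zeta$ is bounded.

For D(1) we adapt the classical construction of smooth outer functions [TW]. For a small $\eta>0$, cover $\{0<\operatorname{dist}(x,Z)<\eta\}$ by disjoint Whitney intervals $I_j$ lying in a compact subset of $(0,\infty)$. Let $x_j$ be their centres and $\ell_j\le1/2$ their lengths, so that $\ell_j\asymp\operatorname{dist}(I_j,Z)$.

Since $Z$ is a Carleson set, there are positive $N_j\to\infty$ such that the numbers $a_j=N_j\ell_j\log(1/\ell_j)$, $j\ge1$, are summable. Set
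$$\zeta_j=\ell_j-i(k-x_j)\quad(j\ge1),\qquad\zeta_0=-i(k-k_0),\qquad a_0=1,\qquad L=\sum_{j\ge0}a_j\frac{\theta(\zeta_j)}{\zeta_j}.$$
Then $L=\sum a_j/\zeta_j+O(1)$, and each $a_j/\zeta_j$ has nonnegative real part. This gives (8), and also
$$\operatorname{Re}L\ge\tfrac12N_j\log(1/\ell_j)-M\quad\text{on }I_j.$$
For real $k$ near $Z$ we have $|\zeta_j|\gtrsim\operatorname{dist}(k,Z)$, so $|L^{(n)}(k)|\lesssim_n\operatorname{dist}(k,Z)^{-n-1}$. Hence $G$ is smooth on $\mathbb R$ and vanishes to infinite order on $Z$. Thus $G-1$ is a Schwartz function in the Hardy space, so it belongs to $\mathcal A$.

For D(2), choose $2\beta<\gamma<1$ and put $L=(\zeta_0^{-1}+\zeta_0^{-\gamma})\theta(\zeta_0)$. Again (8) holds, and $G-1=\hat g$ for a Schwartz function $g$ supported in $[0,\infty)$. For $t\ge1$, deform the contour in
$$g^{(j)}(t)=\frac1{2\pi}\int(-ik)^j(G(k)-1)e^{-ikt}dk$$
to $k=k_0+x-i\eta\min(|x|^{2-\gamma},1)$, $x\in\mathbb R$, with $\eta$ small. Between the two contours, for $|x|\le1$,
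$$\operatorname{Re}\zeta_0^{-1}\ge-\eta|x|^{-\gamma},\qquad\operatorname{Re}\zeta_0^{-\gamma}\ge c|x|^{-\gamma},$$
with $c>0$ independent of small $\eta$. So $|G|\lesssim e^{-c'|x|^{-\gamma}}$ there, which justifies the deformation.

The part $|x|\ge1$ contributes $O(e^{-\eta t})$. So does the term $-1$ on $|x|\le1$, after moving that arc to the straight segment between its ends. The remaining term is bounded by a multiple of
$$\sup_{0<|x|\le1}\exp\big(-c'|x|^{-\gamma}-\eta t|x|^{2-\gamma}\big)\le e^{-c''t^{\gamma/2}}.$$
Since $\gamma/2>\beta$, we conclude that $G-1\in\mathcal A$. ∎

### 4.3. Weyl functions

Call $m$ *admissible* if $m\in ik+\mathcal A$, $m^\#=m$, and $\operatorname{Im}m(k)/k>0$ on $\mathbb R$, including its limit at $k=0$.

**Lemma 3.** *For each admissible $m$ there is a real $q\in C^\infty[0,\infty)$ with the following properties.*

- *$q$ vanishes to infinite order at $0$, and all the functions $e^{n\omega}q^{(j)}$ are bounded.*
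- *The Jost solution $f(x,k)\sim e^{ikx}$ of $-f''+qf=k^2f$ satisfies $f(0,k)\ne0$ and $f'(0,k)/f(0,k)=m(k)$ on $\overline{\mathbb C_+}$.*
- *The map $m\mapsto q$ is continuous for each norm $\sup\langle x\rangle^n|q|$.*

*Proof.* Write $m=ik+\hat g$, with $g$ real, and put $\varrho=\operatorname{Im}m/k$. Then $\varrho-1$ is the transform of $\frac12\int_{|t|}^\infty g$, so it lies in $\mathcal B$. By (F1), $-\log\varrho=\hat\ell\in\mathcal B$, with $\ell$ real and even. Define $f_0$, $S_0$ and $F$ by
$$f_0(k)=\exp\int_0^\infty\ell(t)e^{ikt}dt,\qquad S_0(k)=\frac{f_0(-k)}{f_0(k)}=\frac1{\varrho f_0^2},\qquad1-S_0(k)=\int F(t)e^{-ikt}dt.$$
Then $F\in L^1(\mathbb R)$. In the decomposition $S_0=f_0^{-2}+(\varrho^{-1}-1)f_0^{-2}$, the first term does not affect $F$ on $t>0$, and the second belongs to $\mathcal B$. So on $[0,\infty)$ the function $F$ is smooth, and all $e^{n\omega}F^{(j)}$ are bounded and depend continuously on $m$. Also $S_0$ is unimodular, $S_0(-k)=\overline{S_0(k)}$, and a continuous argument of $S_0$ vanishes at both $0$ and $\infty$.

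By Marchenko's characterization of scattering data [M, Chapter 3, §3], such an $S_0$ is the scattering function of a real potential $q$ with $\int x|q|<\infty$, with no Dirichlet eigenvalue and no zero resonance. The Marchenko equation gives
$$q(x)=2\frac d{dx}\Big(F(2x)-\big\langle F(2x+\cdot),(I+\mathsf F_x)^{-1}F(2x+\cdot)\big\rangle\Big),\tag{9}$$
where $\mathsf F_x$ has kernel $F(2x+s+t)$ on $L^2(0,\infty)$.

Adding an $H^\infty$ function to the symbol does not change a Hankel operator. Hence, for small $c>0$,
$$\|\mathsf F_x\|\le\|S_0-cf_0^{-2}\|_\infty=\|1-c\varrho\|_\infty<1\qquad(x\ge0).$$
Smoothness, decay and continuous dependence now follow from (9).

The ratio $f(0,k)/f_0(k)$ is even on $\mathbb R$ and tends to $1$ at infinity. By reflection and Liouville's theorem it equals $1$. Thus $m_q=f'(0,\cdot)/f(0,\cdot)$ has imaginary part $k/|f_0|^2=\operatorname{Im}m$ on $\mathbb R$. Since $m_q-m$ vanishes at infinity, $m_q=m$.

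Finally, the Riccati equation gives the standard expansion $m_q\sim ik+\sum_{j\ge1}c_j(0)(2ik)^{-j}$, where
$$c_1=q,\qquad c_{j+1}=-c_j'-\sum_{l=1}^{j-1}c_lc_{j-l}.$$
All $c_j(0)$ vanish, because $m-ik$ decreases rapidly. By induction, so do all $q^{(j)}(0)$. ∎

Now put $h=1+i$ and
$$P=(ik-h)G,\qquad Q=P^\#-P\in2i+\mathcal A,\qquad m=\frac{hP^\#-\bar hP}{Q}=h+\frac{2iP}Q.$$
We claim that $m$ is admissible for small $\delta$.

For $k>0$, Lemma 2 gives $\operatorname{Re}(L(k)-L(-k))\ge-M\min(k,k^{-1})$. So, for small $\delta$,
$$\log\Big|\frac{P^\#}P\Big|=\frac12\log\frac{1+(k+1)^2}{1+(k-1)^2}+\delta\operatorname{Re}\big(L(k)-L(-k)\big)\ge c\min(k,k^{-1}).\tag{10}$$
On the imaginary axis $|P/P^\#|=1$. The maximum principle therefore gives $|P/P^\#|<1$ in the open first quadrant. Also $Q(iy)\to2i$ uniformly for $y\ge0$ as $\delta\to0$. Since $Q^\#=-Q$, it follows that $Q$ has no zeros in $\overline{\mathbb C_+}$.

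By (F1), $m\in ik+\mathcal A$, and clearly $m^\#=m$. On $\mathbb R$ we have $\operatorname{Im}m=(|P^\#|^2-|P|^2)/|Q|^2$, so (10) proves the claim.

As $\delta\to0$ we have $m(0)\to0$. Fix $\delta$ so that also $m(0)\ne1$. Note that
$$m-h=Gu_0,\qquad u_0=2i(ik-h)/Q\ne0\quad\text{on }\overline{\mathbb C_+}.\tag{11}$$

### 4.4. The absorbing core

Choose a smooth function $\varphi_0>0$ on $(0,\infty)$ with $\varphi_0(r)=r$ near $0$ and $\varphi_0=1$ for $r\ge3/4$. Put $v=\varphi_0''/\varphi_0\in C_c^\infty(0,1)$. Choose $0\le w_0\in C_c^\infty(0,1)$ with $\int w_0\varphi_0^2=1$. Let $\Phi(r;\kappa,\eta)$ solve
$$-\Phi''+(v+\eta w_0)\Phi=\kappa^2\Phi,\qquad\Phi(0)=0,\quad\Phi'(0)=1.$$
Near $(\kappa,\eta)=(0,0)$ we have $\Phi(1)=1+O(|\eta|+|\kappa|^2)$ and
$$\Phi'(1)=\int_0^1(\eta w_0-\kappa^2)\Phi\varphi_0\,dr=\eta+O(|\eta|^2+|\kappa|^2).$$
By the Volterra equation, $(1+|\kappa|)e^{i\kappa}\Phi(1)$ and $e^{i\kappa}\Phi'(1)$ are bounded for $\operatorname{Im}\kappa\ge-1$ and $|\eta|\le1$. Define
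$$a(k)=e^{i\varepsilon k}\Phi(1;\varepsilon k,\varepsilon h),\qquad b(k)=\varepsilon^{-1}e^{i\varepsilon k}\Phi'(1;\varepsilon k,\varepsilon h).$$
Up to a common factor, these are the Cauchy data at $r=\varepsilon$ of the regular solution for the potential $\varepsilon^{-2}(v+\varepsilon hw_0)(r/\varepsilon)$. Uniformly in small $\varepsilon$,
$$|a|\lesssim1,\qquad|a-1|+|b-h|\lesssim\varepsilon(1+|k|)^2\qquad(\operatorname{Im}k\ge-1).\tag{12}$$

Let $j(\kappa,\eta)=e^{i\kappa}(\Phi'(1)-i\kappa\Phi(1))$ be the Jost function of $v+\eta w_0$. Since $\varphi_0>0$, the real potential $v$ has no bound states. Thus $j(\cdot,0)$ vanishes in $\overline{\mathbb C_+}$ only at $0$, where it equals $-i\kappa+O(\kappa^2)$. It tends to $1$ at infinity. Cauchy's estimate in $\eta$ gives $j(\kappa,\eta)-j(\kappa,0)=O(\eta)$ uniformly. Therefore
$$|b-ika|\ge c\min(|k|,\varepsilon^{-1})-M\qquad(\operatorname{Im}k\ge0).\tag{13}$$

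### 4.5. Exact matching

The core imposes the logarithmic derivative $h$ only approximately, whereas $G$ vanishes to infinite order. We remove the error exactly by correcting $m$.

Put $\chi=P^\#(1-G)/Q\in\mathcal A$. Then
$$1-\chi=G\,\frac{P^\#-(ik-h)}Q,\qquad\chi^\#=-G\,\frac{(ik-h)(1-G^\#)}Q.\tag{14}$$
Define
$$e=\frac{b-ha}{1+(a-1)\chi},\qquad m_\varepsilon=m+\chi e+(\chi e)^\#.$$
By (12), (F1) and (F2), $\chi e\to0$ in $\mathcal A$ and $e\to0$ locally uniformly as $\varepsilon\to0$. So $m_\varepsilon$ is admissible for small $\varepsilon$. Direct calculation gives
$$am_\varepsilon-b=a(m-h)-(1-\chi)e+a\chi^\#e^\#.$$
By (11) and (14), each term is divisible by $G$. Thus
$$am_\varepsilon-b=Gu_\varepsilon,\tag{15}$$
where $u_\varepsilon$ is analytic in $\mathbb C_+$, continuous on $\overline{\mathbb C_+}$, and tends to $u_0$ locally uniformly there.

The functions $a(m_\varepsilon-ik)$ are uniformly bounded. So by (13), the left side of (15) has no zeros outside a fixed disc when $\varepsilon$ is small. Inside that disc, $u_\varepsilon$ is close to the zero-free function $u_0$. Hence $u_\varepsilon$ has no zeros in $\overline{\mathbb C_+}$ for small $\varepsilon$.

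Let $q_\varepsilon$ and $q_0$ be the potentials that Lemma 3 assigns to $m_\varepsilon$ and $m$, extended by zero to negative arguments. With $r=|x|$, define
$$V+iW=\varepsilon^{-2}(v+\varepsilon hw_0)(r/\varepsilon)+q_\varepsilon(r-\varepsilon).$$
Then $W=\varepsilon^{-1}w_0(r/\varepsilon)\geq0$, and $V$ and $W$ have the required smoothness and decay.

### 4.6. Higher angular momenta

For a radial potential $U$, put
$$X_U(k)=U|U|^{-1/2}(-\Delta-k^2)^{-1}|U|^{1/2},$$
extended by continuity to real $k$. Let $\mathcal H_\perp$ be the orthogonal complement of the radial functions.

First let $U$ be $v$ or $q_0$. In both cases $U$ is real and the Dirichlet operator $-d^2/dr^2+U$ is nonnegative. Hence $-\Delta+U\ge2r^{-2}$ on $\mathcal H_\perp$. It follows that $I+X_U(k)$ is injective on $\mathcal H_\perp$ for all $\operatorname{Im}k\ge0$:

- For $\operatorname{Im}k>0$, $k^2$ is not an eigenvalue of the nonnegative operator $-\Delta+U$.
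- For real $k\ne0$, this is the Agmon–Kato theorem on the absence of positive eigenvalues and resonances for real short-range potentials.
- For $k=0$, a null vector gives a solution $\psi$ with zero spherical means, $\psi=O(r^{-1})$ and $\nabla\psi=O(r^{-2})$. Then $0=\int(|\nabla\psi|^2+U|\psi|^2)\ge2\int r^{-2}|\psi|^2$, so $\psi=0$.

Since $X_U(k)$ is compact, continuous in $k$, and small at infinity, the inverses are uniformly bounded on $\mathcal H_\perp$.

Now split $X_{V+iW}(k)$ into blocks according to $r<\varepsilon$ and $r>\varepsilon$. The free kernel is bounded by $(4\pi|x-y|)^{-1}$, so the following estimates hold in Hilbert–Schmidt norm, uniformly in $k$, as $\varepsilon\to0$.

- By dilation, the inner block is unitarily equivalent to $X_{v+\varepsilon hw_0}(\varepsilon k)=X_v(\varepsilon k)+o(1)$.
- By Lemma 3 and dominated convergence, the outer block is $X_{q_0}(k)+o(1)$.
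- The off-diagonal blocks are $O(\varepsilon^{1/2})$. Indeed, the core has $L^1(\mathbb R^3)$ norm $O(\varepsilon)$, and $\int|q_\varepsilon(|y|-\varepsilon)|\,|x-y|^{-2}dy$ is uniformly bounded.

Thus, for small $\varepsilon$, $I+X_{V+iW}(k)$ is invertible on $\mathcal H_\perp$ for every $k\in\overline{\mathbb C_+}$. Replacing $h$ by $\operatorname{Re}h=1$ in the core gives the same conclusion for $I+X_V(k)$.

### 4.7. Conclusion

The determinant $d={\det}_2(I+X_{V+iW})$ is the product of its radial and non-radial parts. The non-radial part is continuous and zero-free by §4.6.

By the Jost–Pais formula [JP], the radial part is the half-line Jost function of $V+iW$ multiplied by
$$\exp\Big(-\int_0^\infty(V+iW)(r)\,e^{ikr}\,\frac{\sin kr}{k}\,dr\Big).$$
Evaluating a Wronskian at $r=\varepsilon$ shows that this Jost function is $\varepsilon f_\varepsilon(0,k)(b-am_\varepsilon)$, where $f_\varepsilon$ is the Jost solution for $q_\varepsilon$. So by (15), $d/G$ extends to a continuous zero-free function on $\overline{\mathbb C_+}$.

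Therefore $H$ has no eigenvalues and $E(H)=E$. By (8),
$$|D(k_0^2+iy)|\lesssim e^{-c/y}\qquad(y\downarrow0).$$
Here $B=1$, and an outer function satisfies $y\log|D_e(k_0^2+iy)|\to0$. Hence $\mu\ne0$, and Lemma 1 gives $\mathcal H_d\ne\mathcal H_p=\{0\}$. The invariant space $\mathcal H_d$ contains no eigenvector, so it is infinite-dimensional.

Finally consider $-\Delta+V$ at zero energy. The non-radial sector was treated in §4.6. In the radial sector, replace $h$ by $1$ in $a$ and $b$, keeping the same tail. Then $(b-am_\varepsilon)(0)\to1-m(0)\ne0$. So for small $\varepsilon$, zero is neither an eigenvalue nor a resonance. ∎

## 5. Proof of Theorem D(3)

Notation in this section is independent of §4. We start with eigenvalues accumulating at the threshold. A small perturbation then replaces them by a Volterra operator.

**One channel.** On $L^2(0,\infty)$, let $h_0$ be multiplication by $x$. Let $e$ be a smooth unit vector that is positive on $(1,2)$ and zero elsewhere. Put $h_1=h_0-i\tau|e\rangle\langle e|$. Its perturbation determinant is $1-i\tau g(z)$, where $g(z)=\int e(x)^2(x-z)^{-1}dx$.

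The function $g$ extends continuously and without zeros to $\overline{\mathbb C_-}$. It is univalent near infinity, where $g\sim-1/z$. So for a large fixed $\tau$, the determinant has exactly one zero $\nu$ in $\overline{\mathbb C_-}$, and this zero is simple and non-real. Thus $\nu$ is the only eigenvalue of $h_1$, and it is algebraically simple.

Let $\psi\propto e/(x-\nu)$ be the unit eigenvector, and let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{e,\psi\}$.

**A Volterra operator.** For $0<\alpha<1$, let $J^\alpha$ be Riemann–Liouville integration of order $\alpha$ on $L^2(0,1)$. It is compact, quasinilpotent and injective, and has dense range. Since
$$\langle f,J^\alpha f\rangle=\frac1{2\pi}\int(-i\xi)^{-\alpha}|\hat f(\xi)|^2d\xi,$$
the operator $Q=\operatorname{Re}J^\alpha$ is positive and injective, and $J^\alpha=Q^{1/2}(I+iK_0)Q^{1/2}$ with $\|K_0\|\le\tan(\pi\alpha/2)$. Given $\eta>0$, choose $\alpha$ so small that
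$$A:=(\nu-i\eta)J^\alpha=\nu Q+Q^{1/2}KQ^{1/2},\qquad\|K\|\le2\eta,\quad\operatorname{Im}K\le0.$$
The operator $A$ has no eigenvalues. Since $|\langle f,Af\rangle|\lesssim-\operatorname{Im}\langle f,Af\rangle$, the semigroup $e^{-itA}$ is bounded analytic, so $\|Ae^{-itA}\|\lesssim1/t$. As $A$ has dense range, $e^{-itA}\to0$ strongly.

**The system.** Let $q_n\to0$ be the eigenvalues of $Q$. On $L^2(0,1)\otimes L^2(0,\infty)$ put
$$H_0=Q\otimes h_0=\bigoplus_nq_nh_0,\qquad G=Q^{1/2}\otimes\Pi,\qquad H=Q\otimes h_1+G(K\otimes|\psi\rangle\langle\psi|)G.$$
Then $G$ is compact, and $H=H_0+V-iC^*C$ with
$$V=G(\operatorname{Re}K\otimes|\psi\rangle\langle\psi|)G,\qquad C=\big(\tau I\otimes|e\rangle\langle e|-\operatorname{Im}K\otimes|\psi\rangle\langle\psi|\big)^{1/2}G.$$

**Hypotheses (FN).** The spectrum of $H_0$ is $[0,\infty)$, absolutely continuous and of infinite multiplicity. The spectral trace of $G$ at energy $\lambda$ is the map $(f_n)\mapsto((\Pi f_n)(\lambda/q_n))_n$. It is smooth on $(0,\infty)$, since locally only finitely many $n$ contribute. Moreover,
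$$G(H_0-z)^{-1}G=\bigoplus_n\Pi(h_0-z/q_n)^{-1}\Pi$$
is bounded on $\mathbb C\setminus[0,\infty)$ by a constant independent of $\alpha$ and $\eta$.

For small $\eta$, Kato's theorem on small smooth perturbations [K] shows that $H_V$ is unitarily equivalent to $H_0$. A Neumann series shows that $G(H_V-z)^{-1}G$ is uniformly bounded. The Hölder condition on $C$ follows from that on $G$ by [FN, Proposition 3.1(vi)]. Thus (FN) holds.

**Regularity.** Take a closed sector $-\vartheta\le\arg z\le0$, with $0<\vartheta<\pi/2$, that omits $\nu$. By the rank-one resolvent formula, $\Pi(h_1-z)^{-1}\Pi$ is continuous on this sector and tends to zero at infinity. Hence
$$G(Q\otimes h_1-z)^{-1}G=\bigoplus_n\Pi(h_1-z/q_n)^{-1}\Pi$$
is bounded there, independently of $\alpha$ and $\eta$, and is norm continuous for $z\ne0$. For small $\eta$, a Neumann series gives the same properties for $GR(z)G$. So every point of $[0,+\infty]$ is regular, and $S$ is invertible by Theorem A.

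**Eigenvalues and absorbed states.** In the decomposition $(L^2(0,1)\otimes\psi)\oplus(L^2(0,1)\otimes\psi^\perp)$, the operator $H$ is upper triangular. Its diagonal entries are $A$ and $\bigoplus_nq_nh'$, where $h'$ is the compression of $h_1$ to $\psi^\perp$. An eigenvector of $h'$ would span, together with $\psi$, a two-dimensional invariant subspace of $h_1$. This is impossible, so $H$ has no eigenvalues.

Neither does $H^*$. Its real eigenvalues are those of $H$, and $H-z$ is Fredholm of index zero for non-real $z$.

On the other hand, $L^2(0,1)\otimes\psi\subset\mathcal H_d(H)$. Since $S$ is invertible, $\operatorname{Ran}\Omega_-$ is a closed complement of $\ker\Omega_+^*=\mathcal H_d(H)$. Therefore $\mathcal H_d(H^*)=(\operatorname{Ran}\Omega_-)^\perp$ is also infinite-dimensional. ∎

This example does not conflict with [FFro], where regularity of a threshold also controls nearby non-real energies. By Theorem C, absorption without eigenvalues or spectral singularities cannot occur in $\mathcal O$.
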